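\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\Cr}{\mathbf{Cr}}
\newcommand{\Po}{\mathbf{Poin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\td}{\underline{\tau}}
\newcommand{\tg}{\overline{\tau}}
\newcommand{\gd}{\underline{\gamma}}
\newcommand{\gu}{\overline{\gamma}}

\begin{document}
\title{An Absolute Dimension Gap\\ for Critical Circle Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $C^3$ circle homeomorphism without periodic points which has at least one critical point, all critical points being of power-law type. We prove that its invariant measure has packing dimension, and hence Hausdorff dimension, less than $1-10^{-30}$. Nothing is assumed about the irrational rotation number or about the number and orders of the critical points. We also determine the reciprocals of both dimensions from the rotation number up to a bounded error. If the geometric means of the partial quotients tend to infinity, the packing dimension is exactly $1/2$ and the Hausdorff dimension is the reciprocal of the irrationality exponent.
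\end{abstract}

\section{Preliminaries}
\subsection{Discussion of the Results}

The invariant measure $\mu$ of a critical circle homeomorphism with irrational rotation number $\rho$ is singular \cite{Kh,GS}. Its singularity is quantified by a lower exponent $\td(\mu)$ and an upper exponent $\tg(\mu)$, which turn out to be its Hausdorff and packing dimensions. For $\rho$ of constant type, Graczyk and \'Swi\k{a}tek \cite{GS} proved that
\[ 0<K_1<\td(\mu)\le\tg(\mu)<K_2<1 .\]
Their constants depend on bounds for the map and for the partial quotients of $\rho$. They asked what happens when the partial quotients are unbounded.

\paragraph{Earlier work.}
The closest later result is due to Trujillo \cite{T}. In terms of the irrationality exponent $\omega\in[2,\infty]$ of $\rho$, it gives
\begin{equation}\label{e:tru}
 \omega-1\;\le\;1/\td(\mu)\;\le\;2(\omega-2)+\nu ,
\end{equation}
where $\nu$ is an explicit bounded quantity. In particular, $\td(\mu)$ vanishes exactly for Liouville numbers. Almost every $\rho$, however, has $\omega=2$, and then the left inequality says only that $\td(\mu)\le1$. To our knowledge, it has not been shown that $\td(\mu)<1$ for almost every $\rho$, nor has $\tg(\mu)$ been bounded away from $1$ outside constant type.

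\paragraph{Universality.}
We prove that
\[ \tg(\mu)<1-10^{-30} \]
for every irrational $\rho$ and every configuration of critical points. The numerical value has not been optimized. What matters is that it depends on nothing, and this is new for constant type as well.

\paragraph{Hausdorff and packing dimensions.}
Let $q_n$ be the denominators of the convergents of $\rho$, and let $\beta=\liminf n^{-1}\log q_n$. We show that $1/\td(\mu)$ is within $K/\beta$ of $\omega$, and that $1/\tg(\mu)$ is within $K/\beta$ of $2$. Here $K$ depends only on the number and orders of the critical points. This removes the factor $2$ between the two sides of (\ref{e:tru}), and it gives exact values when $\beta=\infty$. Two parts of this statement are essentially in \cite{T}. They are the lower bound for $\td(\mu)$ when $\omega=2$, and the lower bound for $\tg(\mu)$, which follows from the estimate given there for the shortest atom of a dynamical partition.

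\paragraph{Description of the method.}
As in \cite{GS}, the singularity comes from the change of a cross-ratio during a passage near a critical point. There, bounded geometry converts one such change into a definite gain at every scale. That conversion is unavailable for unbounded type, and its constants deteriorate as critical points are added. We use instead a summation by parts along the rotation, which charges all changes of cross-ratios at a given scale to the mean asymmetry of the conjugacy at that scale. A count over the gaps left by the critical orbits then shows that the changes are numerous. The count uses the heavy path decomposition of a tree (see \cite{ST}), and it was suggested by the empty rectangles in Roth's theorem on discrepancy \cite{R}. Bounded geometry is needed only to find an iterate with negative Schwarzian derivative and to pass from means to typical points, so its constants do not enter the gap.

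\subsection{Introduction}

\paragraph{Assumptions.}
Throughout, $f$ is an orientation preserving $C^3$ homeomorphism of $\mathbb T=\mathbb R/\mathbb Z$ with irrational rotation number $\rho$ and with $N\ge1$ critical points. Near each critical point $x_0$ we require
\[ f(x)=f(x_0)+\psi(x)|\psi(x)|^{d_0-1},\]
where $\psi$ is a local $C^3$ diffeomorphism vanishing at $x_0$. The order $d_0$ is at least $3$, because $f$ is $C^3$. The largest order is denoted by $d$.

By Yoccoz's theorem \cite{Y}, there is an orientation preserving homeomorphism $h$ with
\[ f(h(\theta))=h(\theta+\rho).\]
The measure $\mu$ is the image of Lebesgue measure under $h$. We use the same letters for circle maps and their lifts. Integrals and norms in $\theta$ refer to Lebesgue measure on $\mathbb T$. We write $\CC$ for the set of $\theta$ such that $h(\theta)$ is critical.

\paragraph{Uniform Constants.}
A constant is {\em uniform} if it depends only on $N$ and $d$. The letter $K$ denotes positive uniform constants, and $x\asymp y$ means $K^{-1}y\le x\le Ky$. The letter $C$ denotes constants which may depend on $f$. Both may change from line to line. The threshold implied by ``large $n$'' may depend on $f$.

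\paragraph{Continued Fractions and Dynamics.}
Let $p_n/q_n$ be the convergents of $\rho$, with $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Put
\[ \eta_n=|q_n\rho-p_n|,\qquad s_n=-\log\eta_n .\]
Then
\[ \tfrac12<q_{n+1}\eta_n<1,\qquad a_{n+1}=\lfloor\eta_{n-1}/\eta_n\rfloor,\qquad \eta_{n+2}<\eta_n/2 .\]
Any $q_{n+1}$ consecutive points of an orbit of the rotation are at least $\eta_n$ apart, and they leave gaps shorter than $2\eta_n$. Any $q_n+q_{n+1}$ consecutive points leave gaps of length at most $\eta_n$. The two arithmetic quantities in our results are
\[ \omega=1+\limsup_{n\to\infty}\frac{s_{n+1}}{s_n}\in[2,\infty],\qquad
 \beta=\liminf_{n\to\infty}\frac{s_n}{n}\in[\tfrac12\log2,\infty].\]

\paragraph{Bounded Geometry.}
We quote two results. The first is a case of the real bounds of Herman and \'Swi\k{a}tek \cite{H,Sw}, with uniform constants as in \cite[Theorem A]{EFG}.

\begin{fact}\label{f:real}
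If $x_0$ is a critical point and $n$ is large, then
$|f^{q_n}(x_0)-x_0|\asymp|f^{q_{n+1}}(x_0)-x_0|$.
\end{fact}

The second is Yoccoz's lemma on almost parabolic maps \cite[Appendix B]{FM}.

\begin{fact}\label{f:yoc}
Let $I_1,\dots,I_{p+1}$ be consecutive intervals and let $I=I_1\cup\dots\cup I_p$. Suppose that a $C^3$ diffeomorphism defined on $I$, with negative Schwarzian derivative, maps each $I_k$ onto $I_{k+1}$. If $|I_1|,|I_p|\ge\sigma|I|$, then for $1\le k\le p$ the ratio of $|I_k|$ to $|I|/\min(k,p+1-k)^2$ lies between two positive constants depending only on $\sigma$.
\end{fact}

\section{Technical Tools}

The results of this section are variants of known estimates \cite{H,Sw,GS2,FM,EF,EFG}. We include proofs because we need them at every point of the circle and with uniform constants.

\paragraph{The Power Law.}
Let $x_0$ be a critical point of order $d_0$. For all intervals $I$ in a small neighborhood of $x_0$,
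\begin{equation}\label{e:power}
 |f(I)|/|I|\asymp|\psi'(x_0)|^{d_0}\max_{x\in I}|x-x_0|^{d_0-1}.
\end{equation}
Write $S$ for the Schwarzian derivative. Say that a map $g$ has {\em power} $\gamma$ at $y_0$ if, as $y\to y_0$,
\begin{equation}\label{e:type}
 \frac{(y-y_0)g'(y)}{g(y)-g(y_0)}\to\gamma,\qquad (y-y_0)^2Sg(y)\to\frac{1-\gamma^2}{2}.
\end{equation}
Diffeomorphisms of class $C^3$ have power $1$, and $y|y|^{\gamma-1}$ has power $\gamma$ at $0$. By the chain rule, powers multiply under composition. Hence $f$ has power $d_0$ at $x_0$, and $f^{-1}$ has power $1/d_0$ at $f(x_0)$. In particular, $Sf(x)\le-|x-x_0|^{-2}$ near $x_0$, and $Sf\le C$ at all regular points.

\paragraph{Integral Formula.}
For $x_1<x_2<x_3<x_4$ put
\[ \Cr=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)},\qquad
 \Po=\frac{(x_3-x_2)(x_4-x_1)}{(x_3-x_1)(x_4-x_2)} .\]
We write $\Cr_g$ and $\Po_g$ for the cross-ratios of the image of the quadruple under $g$. For an increasing $C^3$ diffeomorphism $g$ let
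\[ Q_g(x,y)=\partial_x\partial_y\log\frac{g(x)-g(y)}{x-y}
 =\frac{g'(x)g'(y)}{(g(x)-g(y))^2}-\frac1{(x-y)^2}.\]
Integration gives two forms of Sullivan's formula, which was also used in \cite{GS}:
\begin{equation}\label{e:int}
 \log\frac{\Cr_g}{\Cr}=\int_{x_1}^{x_4}\!\!\int_{x_2}^{x_3}Q_g,\qquad
 \log\frac{\Po_g}{\Po}=-\int_{x_1}^{x_2}\!\!\int_{x_3}^{x_4}Q_g .
\end{equation}

\begin{lem}\label{l:ker}
Let $s\ge0$ and $x<y$. If $Sg\ge s$ on $[x,y]$, then $Q_g(x,y)\ge s/6$. If $Sg\le s$ on $[x,y]$ and $s(y-x)^2\le2$, then $Q_g(x,y)\le s/2$.
\end{lem}
\begin{proof}
The function $w(z)=(g(z)-g(x))/\sqrt{g'(x)g'(z)}$ is positive on $(x,y]$. It solves $w''+\frac12(Sg)w=0$ with $w(x)=0$ and $w'(x)=1$, and
\[ Q_g(x,y)=w(y)^{-2}-(y-x)^{-2}.\]
Put $\sigma=\sqrt{s/2}$ and $w_0=\sigma^{-1}\sin\sigma(y-x)$, with $w_0=y-x$ if $s=0$. In the first case Sturm comparison gives $\sigma(y-x)<\pi$ and $w(y)\le w_0$. In the second it gives $w(y)\ge w_0$. Finally, $\sin^{-2}z-z^{-2}$ is at least $1/3$ on $(0,\pi)$ and at most $1$ on $(0,1]$.
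\end{proof}

It follows that for a quadruple spanning a short interval $T$ free of critical points,
\begin{equation}\label{e:reg}
 \log(\Cr_f/\Cr)\le C|T|^2,\qquad \log(\Po_f/\Po)\ge-C|T|^2 .
\end{equation}

\paragraph{Cross-Ratio Inequality.}
Let $n$ be large, let $0\le m\le2q_{n+1}$, and let $\theta_1<\dots<\theta_4\le\theta_1+5\eta_n$. Then
\begin{equation}\label{e:cri}
 \Cr_h(\theta_1+m\rho,\dots,\theta_4+m\rho)\le K\,\Cr_h(\theta_1,\dots,\theta_4).
\end{equation}
Indeed, the intervals $T_l=h([\theta_1,\theta_4]+l\rho)$, $0\le l<m$, cover each point at most $12$ times. Therefore $\sum|T_l|^2\to0$ uniformly as $n\to\infty$, and (\ref{e:reg}) takes care of those without critical points. At most $12N$ intervals remain. By (\ref{e:power}), each of them multiplies the cross-ratio by at most $K$.

\begin{lem}\label{l:sym}
For large $n$ and all $\theta$, we have $h(\theta+\eta_n)-h(\theta)\asymp h(\theta)-h(\theta-\eta_n)$.
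\end{lem}
\begin{proof}
Write $\eta=\eta_n$ and $x_i=h(\theta+(i+1)\eta)-h(\theta+i\eta)$. Among the intervals of length $2\eta$, choose one with the shortest image under $h$. It contains $[\theta,\theta+\eta]+m\rho$ for some $0\le m\le 2q_{n+1}$. The quadruple $(\theta-2\eta,\theta,\theta+\eta,\theta+3\eta)$, translated by $m\rho$, then has $\Cr_h\ge1/4$. Since $\theta$ is arbitrary, (\ref{e:cri}) yields
\[ x_i\le K(x_{i+1}+x_{i+2}),\qquad x_i\le K(x_{i-1}+x_{i-2}).\]
So the sums $x_i+x_{i+1}$ with $|i|\le4$ are all comparable to $x_0+x_1$.

Consider the cross-ratios $c_i=(1+x_i/x_{i-1})^{-1}(1+x_i/x_{i+1})^{-1}$ for $|i|\le2$. If $x_i$ is below a small uniform multiple of $x_0+x_1$, then it is smaller than both its neighbors, and $c_i\ge1/4$. If none of $x_{i-1},x_i,x_{i+1}$ is that small, then $c_i\ge1/K$. Thus one of any three consecutive $c_i$ is at least $1/K$. Rotation by $q_n\rho$ shifts the index by one in a fixed direction. At most two applications of (\ref{e:cri}) therefore give $c_0\ge1/K$, so that $x_0\le Kx_{\pm1}$.
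\end{proof}

Put
\[ L_n(\theta)=h(\theta+\eta_n)-h(\theta-\eta_n).\]
By Lemma~\ref{l:sym}, any interval of length at least $\eta_n$ which lies within a bounded multiple of $\eta_n$ from $\theta$ has image of length $\asymp L_n(\theta)$. We use this without further comment. Fact~\ref{f:real} becomes
\begin{equation}\label{e:crit}
 L_{n+1}(c)\asymp L_n(c)\qquad(c\in\CC).
\end{equation}

\paragraph{Distortion Lemma.}
Let $\chi_i(\theta)=\log(4\eta_i/\dist(\theta,\CC))$ if $\dist(\theta,\CC)\le2\eta_i$, and let $\chi_i(\theta)=0$ otherwise.

\begin{lem}\label{l:dist}
Let $i$ be large, $n\ge i$ and $0\le m\le q_{i+1}$. The function
\[ \Delta(\theta)=\log\frac{L_n(\theta+m\rho)}{L_i(\theta+m\rho)}-\log\frac{L_n(\theta)}{L_i(\theta)}\]
satisfies
\[ -K-K\sum_{0\le l<m}\chi_i(\theta+l\rho)\le\Delta(\theta)\le K,\qquad \|\Delta\|_2\le K.\]
\end{lem}
\begin{proof}
For the upper bound, apply (\ref{e:cri}) at level $i$ to the quadruple $(\theta-\eta_n,\theta+\eta_n,\theta+2\eta_i,\theta+3\eta_i)$. Its cross-ratio $\Cr_h$ is $\asymp L_n(\theta)/L_i(\theta)$.

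For the lower bound, follow the quantity
\[ B(\theta)=\Po_h(\theta-2\eta_i,\theta-\eta_n,\theta+\eta_n,\theta+2\eta_i)\asymp L_n(\theta)/L_i(\theta)\]
along the orbit. By (\ref{e:reg}), the steps at which $\chi_i=0$ lower $\log B$ by at most $1$ in total. Now let $0<|\theta-c|\le2\eta_i$ with $c\in\CC$. By (\ref{e:power}),
\[ \log\frac{B(\theta+\rho)}{B(\theta)}\ge-K-K\log^+\frac{L_i(c)}{|h(\theta)-h(c)|}.\]
Take the least $p\ge i$ with $\eta_p\le|\theta-c|$. Then $p-i\le K\chi_i(\theta)$. By (\ref{e:crit}), $|h(\theta)-h(c)|\ge K^{-(p-i+1)}L_i(c)$. Since $\chi_i(\theta)\ge\log2$, this step lowers $\log B$ by at most $K\chi_i(\theta)$.

Finally, at most $5N$ terms of the sum are nonzero at any point, and $\int\chi_i^2\le K\eta_i$. The squared $L^2$ norm of the sum is therefore at most $5NmK\eta_i\le5NK$.
\end{proof}

\paragraph{Negative Schwarzian.}
\begin{lem}\label{l:neg}
For large $n$, we have $Sf^{q_n}<0$ at every regular point of $f^{q_n}$.
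\end{lem}
\begin{proof}
Let $x=h(\theta)$ be a regular point and put $\lambda_m=L_{n-1}(\theta+m\rho)$. By the chain rule,
\[ \lambda_0^2\,Sf^{q_n}(x)=\sum_{0\le m<q_n}Sf(f^m(x))\,\bigl(\lambda_0(f^m)'(x)\bigr)^2 .\]
Apply Lemma~\ref{l:dist} with $i=n-1$, letting the finer level tend to infinity. This gives $\lambda_0(f^m)'(x)\le K\lambda_m$. So the positive terms total at most $C\sum\lambda_m^2$, which tends to $0$ uniformly.

There is a first $m<q_n$ with $\dist(\theta+m\rho,\CC)\le2\eta_{n-1}$. For this $m$, Lemma~\ref{l:dist} also gives $\lambda_0(f^m)'(x)\ge\lambda_m/K$. The point $f^m(x)$ is within $K\lambda_m$ of a critical point, so the corresponding term is at most $-1/K$.
\end{proof}

\paragraph{Scaling Lemma.}
The critical set of $f^{q_n}$ is $h(\CC_n)$, where $\CC_n=\bigcup_{0\le m<q_n}(\CC-m\rho)$. Put
\[ \delta_n(\theta)=\dist(\theta,\CC_n)\le\eta_{n-1}.\]
For atoms of dynamical partitions, the following estimate is recorded in \cite{T}, on the basis of \cite{EF}.

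\begin{lem}\label{l:scal}
For large $n$ and all $\theta$,
\[ L_n(\theta)\asymp L_{n-1}(\theta)\Bigl(\frac{\eta_n}{\eta_n+\delta_n(\theta)}\Bigr)^2 .\]
\end{lem}
\begin{proof}
Suppose that $\theta+m\rho\in\CC$ with $0\le m<q_n$. Then (\ref{e:crit}) and the upper bound of Lemma~\ref{l:dist}, with $i=n-1$, give $L_n(\theta)\asymp L_{n-1}(\theta)$. This proves the claim on $\CC_n$, and hence whenever $\delta_n(\theta)\le3\eta_n$.

Otherwise, consider the component of $\mathbb T\setminus\CC_n$ containing $\theta$. It is shorter than $2\eta_{n-1}$. Take all the intervals $[\theta+i\eta_n,\theta+(i+1)\eta_n]$ contained in it. Number their images $I_1,\dots,I_p$ in the direction in which $f^{q_n}$ moves them. By the first case, $I_1$ and $I_p$ have length $\asymp L_{n-1}(\theta)$, and so does the union of all the $I_k$. Lemma~\ref{l:neg} allows us to apply Fact~\ref{f:yoc}. If $h(\theta)$ is an endpoint of $I_k$, then $|I_k|\asymp L_n(\theta)$ and $\min(k,p+1-k)\asymp\delta_n(\theta)/\eta_n$. The claim follows.
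\end{proof}

\section{Singularity of the Invariant Measure}

\paragraph{Singularity exponents.}
We use the exponents introduced in \cite{GS}.

\begin{defi}
Let $M$ be the distribution function of $\mu$. The exponents $\td(x)$ and $\tg(x)$ are the lower and upper limits of
\[ \frac{\log|M(x+\epsilon)-M(x)|}{\log|\epsilon|}\qquad\mbox{as }\epsilon\to0 .\]
\end{defi}

\paragraph{The Main Theorem.}
{\em The exponents are $\mu$-almost everywhere equal to constants $\td(\mu)\le\tg(\mu)$, which have the following properties.
\begin{enumerate}
\item $\tg(\mu)<1-10^{-30}$.
\item $1/\td(\mu)\ge1/\tg(\mu)+\omega-2$.
\item For a constant $K$ depending only on $N$ and $d$,
\[ 2-\frac K\beta\le\frac1{\tg(\mu)}\le2+\frac K\beta,\qquad
 \omega-\frac K\beta\le\frac1{\td(\mu)}\le\omega+\frac K\beta .\]
\end{enumerate}
Here $1/0=\infty$ and $K/\infty=0$.}

\paragraph{Reformulation of the Main Theorem.}
The central quantity is the mean
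\[ \Lambda(t)=-\int\log\bigl(h(\theta+t)-h(\theta)\bigr)\,d\theta .\]
It decreases in $t$, and $\Lambda(t)\ge-\log t$ by Jensen's inequality. Put
\[ X_n=-\log L_n,\qquad \ell_n=\int X_n=\Lambda(2\eta_n).\]
We prove three propositions.

\begin{prop}\label{p:gap}
$\displaystyle\liminf_{t\to0^+}\Lambda(t)/|\log t|\ge1+2\cdot10^{-30}$.
\end{prop}

\begin{prop}\label{p:mean}
$|\ell_n-2s_n|\le Kn+C$.
\end{prop}

\begin{prop}\label{p:ae}
For almost every $\theta$ and either choice of sign, the lower and upper limits of $\log|h(\theta\pm t)-h(\theta)|/\log t$ as $t\to0^+$ are
\[ \gd=\liminf_{n\to\infty}\frac{\ell_n}{s_n},\qquad
 \gu=\limsup_{n\to\infty}\Bigl(\frac{\ell_n}{s_n}+\frac{s_{n+1}}{s_n}-1\Bigr).\]
\end{prop}

These imply the Main Theorem. Since $M$ differs from $h^{-1}$ by a constant, Proposition~\ref{p:ae} gives $\tg(\mu)=1/\gd$ and $\td(\mu)=1/\gu$. Part 1 then follows from Proposition~\ref{p:gap}. Part 2 follows from the definition of $\omega$, and part 3 from Proposition~\ref{p:mean}.

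\section{Proof of the Main Theorem}

\subsection{Discrepancy}

Fix $q=q_n$ as in Lemma~\ref{l:neg}, and put
\[ g=f^{-q},\qquad\alpha=q\rho,\qquad V=\CC_n+\alpha .\]
Then $g(h(\theta))=h(\theta-\alpha)$. Outside the finite nonempty set $h(V)$, the map $g$ is a local $C^3$ diffeomorphism with $Sg>0$. At each $y_0\in h(V)$ it has power at most $1/3$. Since $3/8<4/9$, (\ref{e:type}) gives
\begin{equation}\label{e:38}
 Sg(y)\ge\frac{3}{8(y-y_0)^2}\qquad\mbox{for $y$ near $y_0$.}
\end{equation}
The proof of Proposition~\ref{p:gap} uses nothing else about $f$. The cardinality of $V$ will appear only in error terms.

Let $t_j=2^{-j}$ and define
\[ A_j(\theta)=h(\theta+t_j)-h(\theta),\qquad u_j(\theta)=\log\frac{A_j(\theta)}{A_j(\theta-t_j)} .\]

\begin{defi}
The {\em mean discrepancy} at scale $j$ is $\varepsilon_j=\int|u_j|$.
\end{defi}

We have
\[ A_{j-1}(\theta-t_j)=2\sqrt{A_j(\theta-t_j)A_j(\theta)}\,\cosh\bigl(u_j(\theta)/2\bigr).\]
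Take logarithms, integrate, and sum over $1\le j\le Z$. Since $\Lambda(1)=0$ and $\log\cosh$ is even and convex, we get
\begin{equation}\label{e:cosh}
 \frac{\Lambda(2^{-Z})}{Z}\ge\log2+\log\cosh\Bigl(\frac1{2Z}\sum_{j=1}^Z\varepsilon_j\Bigr).
\end{equation}
We therefore need a lower bound for the average of the $\varepsilon_j$.

\paragraph{The Discrepancy Lemma.}
Put
\begin{align*}
 P_j(\theta)&=-\log\Cr_h(\theta-t_j,\theta,\theta+t_j,\theta+2t_j),\\
 D_j(\theta)&=P_j(\theta)-P_j(\theta-\alpha),\\
 w_j(\theta)&=\min\{|i|:\ i\in\mathbb Z,\ \dist(\theta+i\alpha,V)\le2t_j\}.
\end{align*}
The function $w_j$ is bounded because $\alpha$ is irrational. By (\ref{e:int}) and Lemma~\ref{l:ker}, $D_j\ge0$ wherever $w_j>0$.

\begin{lem}\label{l:disc}
For every $j\ge1$,
\[ \sum_{k\ge0}2^k\int_{\{w_j>2^k\}}D_j\le4\varepsilon_j .\]
\end{lem}
\begin{proof}
We have $P_j(\theta)=\log(1+e^{u_j(\theta)})+\log(1+e^{-u_j(\theta+t_j)})$. Hence $\int|P_j-\log4|\le2\varepsilon_j$. Also $|w_j(\theta)-w_j(\theta+\alpha)|\le1$. By invariance of Lebesgue measure,
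\[ \int w_jD_j=\int\bigl(w_j(\theta)-w_j(\theta+\alpha)\bigr)\bigl(P_j(\theta)-\log4\bigr)\,d\theta\le2\varepsilon_j .\]
The numbers $2^k$ smaller than $w_j(\theta)$ add up to at most $2w_j(\theta)$, and the lemma follows.
\end{proof}

\subsection{Expansion Lemma}

\paragraph{Gaps and branches.}
Let $V_m=\bigcup_{0\le i<m}(V+i\alpha)$. The components of $\mathbb T\setminus V_m$ are the {\em gaps of order $m$}. Their maximal length tends to $0$. If $J$ is such a gap, then $g^m$ is a diffeomorphism with positive Schwarzian on $h(J)$.

Choose $m_0$ so large that the maximal length $\epsilon_0$ of a gap of order $m_0$ has two properties. First, it is smaller than the distance between any two points of $V$. Second, (\ref{e:38}) holds with $y_0=h(v)$ on the image of the $\epsilon_0$-neighborhood of each $v\in V$.

From order $m_0$ on, at each step a gap either persists or is cut in two. When it is cut, call the longer part {\em heavy} and the other part {\em light}, breaking ties arbitrarily. A {\em branch} is a sequence $J_b\supset J_{b+1}\supset\cdots$ such that:
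\begin{itemize}
\item $J_m$ is a gap of order $m$, and $J_{m+1}$ is either $J_m$ or its heavy part;
\item either $b=m_0$, or $b>m_0$ and $J_b$ is the light part of a gap of order $b-1$.
\end{itemize}
We call $J_b$ the {\em head} of the branch and $b$ its {\em birth time}. The finitely many branches with $b=m_0$ are {\em initial}. For $m\ge m_0$, every gap of order $m$ is the term $J_m$ of exactly one branch.

\paragraph{The data of a pair.}
Let $m=2^k\ge m_0$, and let $\theta$ lie outside the full orbit of $V$. To the pair $(\theta,k)$ we attach:
\begin{itemize}
\item the gap $J$ of order $m$ containing $\theta$;
\item the head $H$ and the birth time $b\le m$ of its branch;
\item the distance
\[ r=\min_{-2m<i\le2m}\dist(\theta+i\alpha,V)=\dist(\theta+2m\alpha,V_{4m})\le|J|/2 ;\]
\item the integers $j_0<j$ determined by
\[ 2t_{j_0}\le|H|<4t_{j_0},\qquad 2t_j<r\le4t_j ;\]
\item the sum $Y=\sum_{i=j_0}^{j}U_i(\theta)$, where $U_i(\theta)=\sum_{|l|\le7}|u_i(\theta+lt_i)|$.
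\end{itemize}
Note that $\int U_i=15\varepsilon_i$.

\begin{lem}\label{l:exp}
Suppose that the branch of $(\theta,k)$ is not initial, and put $\theta'=\theta-(b-1)\alpha$. Then
\[ w_j(\theta')>m,\qquad D_j(\theta')\ge2^{-17}\Bigl(\frac r{|H|}\Bigr)^2e^{-4Y}.\]
\end{lem}
\begin{proof}
The first claim follows from $r>2t_j$ and $b\le m$.

Let $v\in V+(b-1)\alpha$ be the point which cut off $H$, and let $H'$ be the mirror image of $H$ in $v$. Since $H$ is light, $H$ and $H'$ lie in one gap of order $b-1$. The interval $I=[\theta,\theta+t_j]$ lies in $H$. Let $\kappa$ be the cross-ratio $\Cr_h$ of the four endpoints of $I$ and $H'$. Whichever side $H'$ is on,
\[ \kappa\ge\frac{A_j(\theta)}{|h(H)|}\cdot\frac{|h(H')|}{|h(H\cup H')|}.\]

We first bound $\kappa$ from below. Consider the cells $[\theta+lt_{j_0},\theta+(l+1)t_{j_0}]$ for $-8\le l\le7$. The images of any two of them have length ratio at most $e^{U_{j_0}(\theta)}$. Five cells cover $H$, nine cover $H\cup H'$, and the closure of $H'$ contains one. Moreover,
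\[ A_{i-1}(\theta)=A_i(\theta)\bigl(1+e^{u_i(\theta+t_i)}\bigr)\le2e^{U_i(\theta)}A_i(\theta).\]
Therefore
\begin{equation}\label{e:kappa}
 \kappa\ge\frac{e^{-2U_{j_0}(\theta)}}{45}\,\frac{A_j(\theta)}{A_{j_0}(\theta)}
 \ge\frac{e^{-2Y}}{45}\,\frac{t_j}{t_{j_0}}\ge\frac{e^{-2Y}}{90}\,\frac r{|H|}.
\end{equation}

Now apply $g^{b-1}$. By (\ref{e:int}) and Lemma~\ref{l:ker}, it does not decrease this cross-ratio. By continuity, this remains true if one of the four points is an endpoint of the gap. The map sends $h(I)$ to $I'=h([\theta',\theta'+t_j])$, and it sends $h(v)$ to a point $y_0\in h(V)$. Let $W$ be the distance from $y_0$ to the far end of $I'$. The new cross-ratio is at most $|I'|/W$, so $|I'|/W\ge\kappa$.

Finally, apply $g$ once more. By (\ref{e:int}), $D_j(\theta')$ is the integral of $Q_g\ge0$ over a rectangle containing $I'\times I'$. On $I'\times I'$ we have $Q_g\ge1/(16W^2)$, by (\ref{e:38}) and Lemma~\ref{l:ker}. Thus $D_j(\theta')\ge\kappa^2/16$. Since $16\cdot90^2<2^{17}$, the lemma follows from (\ref{e:kappa}).
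\end{proof}

\subsection{The mean exponent}

We prove Proposition~\ref{p:gap}. Let $Z$ be a large integer, and let $\Omega$ be the set of pairs $(\theta,k)$ as above with $k\le Z$. Give $\Omega$ the product of Lebesgue measure and counting measure, denoted by $|\cdot|$. Then $|\Omega|=Z-O(1)$. In this subsection error terms may depend on $f$.

\paragraph{Sorting the pairs.}
Put each pair into the first of the following sets whose condition it meets.
\begin{itemize}
\item[$E_0$:] the branch is initial, or $r\le2^{1-Z}$.
\item[$E_1$:] $r<2^{-8}|J|$.
\item[$E_2$:] $|J|<2^{-5}(b/m)^{1/4}|H|$.
\item[$E_3$:] $e^{4Y}>2(m/b)^{1/2}$.
\item[$E_4$:] all remaining pairs.
\end{itemize}
Outside $E_0$ we have $j\le Z$. We show that the first three sets leave a definite part of $\Omega$ uncovered, and that the last two are controlled by the mean discrepancies.

\subparagraph{The set $E_0$.}
The total length of the gaps of order $m$ in initial branches tends to $0$. For fixed $k$, the set where $r\le2^{1-Z}$ has measure at most $16\cdot 2^{k-Z}\#V$. Hence $|E_0|=o(Z)$.

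\subparagraph{The set $E_1$.}
Let $J_m(\theta)$ be the gap of order $m$ containing $\theta$. The entropy $\Phi(m)=-\int\log_2|J_m(\theta)|\,d\theta$ satisfies
\begin{equation}\label{e:ent}
 0\le\Phi(m)\le\log_2(m\,\#V).
\end{equation}
Integration over each gap gives
\[ -\int\log_2\bigl(2\dist(\theta,V_m)\bigr)\,d\theta=\Phi(m)+\log_2e .\]
So for fixed $k$,
\[ \int\log_2\frac{|J|}{2r}\,d\theta=\Phi(2^{k+2})-\Phi(2^k)+\log_2e .\]
The sum over $k$ telescopes. By (\ref{e:ent}) it is at most $(2+\log_2e)Z+O(1)$, and $2+\log_2e<7/2$. The integrand is nonnegative and exceeds $7$ on $E_1$. Hence $|E_1|\le Z/2+O(1)$.

\subparagraph{The set $E_2$.}
Each time $\theta$ falls into a light part, the length of its gap is at least halved. So $\theta$ lies in at most $-\log_2|J_{2^Z}(\theta)|$ heads with $m_0<b\le2^Z$. By (\ref{e:ent}), these heads have total length at most $Z+O(1)$. The contribution of one branch to $|E_2|$ is at most
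\[ 2^{-5}|H|\sum_{k:\,2^k\ge b}(b/2^k)^{1/4}\le\frac{2^{-5}|H|}{1-2^{-1/4}}<\frac{|H|}5 .\]
Hence $|E_2|\le Z/5+O(1)$.

\subparagraph{The set $E_3$.}
There are countably many branches, and each shrinks to a point. Thus almost every $\theta$ lies in an infinite sequence $H_1\supset H_2\supset\cdots$ of heads of successive non-initial branches. Fix such a $\theta$. Let $b_p$ be the birth time of $H_p$, and let $i_p$ be the corresponding value of $j_0$. Since $|H_{p+1}|\le|H_p|/2$, the integers $i_p$ strictly increase.

Suppose that $(\theta,k)\in E_3$ has head $H_p$. Then $|J|\ge2|H_{p+1}|$. As the pair is not in $E_1$,
\[ t_j\ge r/4\ge2^{-10}|J|\ge2^{-8}t_{i_{p+1}} .\]
Consequently $Y\le Y_p$, where $Y_p$ is the sum of $U_i(\theta)$ over
\[ i_p\le i\le\min(Z,i_{p+1}+8).\]
Each $i$ belongs to at most $10$ of these ranges. The condition defining $E_3$ forces
\[ 0\le k-\log_2b_p<\frac{8Y_p}{\log2}-2,\]
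which holds for at most $12Y_p$ integers $k$. Summing over $p$ and integrating, we get
\[ |E_3|\le120\sum_{i=1}^Z\int U_i=1800\sum_{i=1}^Z\varepsilon_i .\]

\subparagraph{The set $E_4$.}
Here $r/|H|\ge2^{-13}(b/m)^{1/4}$ and $e^{-4Y}\ge\frac12(b/m)^{1/2}$. By Lemma~\ref{l:exp}, the point $\theta-(b-1)\alpha$ belongs to
\[ F_{j,k,b}=\{\theta':\ w_j(\theta')>2^k,\ \ 2^{44+k}D_j(\theta')\ge b\}.\]
Sum the measures of these sets over all possible values of $j$, $k$ and $b$. By Lemma~\ref{l:disc},
\[ |E_4|\le\sum_{j=1}^Z\sum_{k\ge0}\sum_{b\ge1}|F_{j,k,b}|
 \le\sum_{j=1}^Z\sum_{k\ge0}2^{44+k}\int_{\{w_j>2^k\}}D_j\le2^{46}\sum_{j=1}^Z\varepsilon_j .\]

\paragraph{Conclusion.}
The five estimates together give
\[ (2^{46}+1800)\sum_{j=1}^Z\varepsilon_j\ge\frac3{10}Z-o(Z).\]
Thus $Z^{-1}\sum_{j\le Z}\varepsilon_j\ge4\cdot10^{-15}$ for all large $Z$. By (\ref{e:cosh}),
\[ \frac{\Lambda(2^{-Z})}{Z\log2}\ge1+\frac{\log\cosh(2\cdot10^{-15})}{\log2}>1+2\cdot10^{-30}.\]
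Since $\Lambda$ is monotone, Proposition~\ref{p:gap} follows.\hfill$\Box$

\subsection{Concentration}

We return to the rotation by $\rho$. Put
\[ \xi_n(\theta)=\log\frac{\eta_{n-1}}{\eta_n+\delta_n(\theta)}\ge-\log2 .\]
Lemma~\ref{l:scal} says that for large $n$,
\begin{equation}\label{e:step}
 \bigl|X_n-X_{n-1}-2(s_n-s_{n-1})+2\xi_n\bigr|\le K .
\end{equation}
The set $\CC_n$ has at most $Nq_n<N/\eta_{n-1}$ points. Hence, for $\epsilon>0$,
\begin{equation}\label{e:tail}
 |\{\theta:\delta_n(\theta)<\epsilon\eta_{n-1}\}|\le2N\epsilon .
\end{equation}
So $\xi_n$ has an exponential tail, and $\|\xi_n\|_2\le K$. Integrating (\ref{e:step}) gives
\begin{equation}\label{e:meanstep}
 |\ell_n-\ell_{n-1}-2(s_n-s_{n-1})|\le K .
\end{equation}
Summation over $n$ proves Proposition~\ref{p:mean}.

\begin{lem}\label{l:var}
$\|X_n-\ell_n\|_2^2\le Cn$ for large $n$.
\end{lem}
\begin{proof}
Fix $n_0$ so that the estimates of Section 2 hold from level $n_0$ on. Let $n_0<i\le n$, and let $m=bq_i$ with $0\le b\le a_{i+1}$. Then $m\le q_{i+1}$, and rotation by $m\rho$ moves points by $b\eta_i\le\eta_{i-1}$. So this rotation changes $X_{i-1}$ by at most $K$. By (\ref{e:step}), it changes $X_i$ by at most $K$ in $L^2$. Lemma~\ref{l:dist} now gives
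\begin{equation}\label{e:shift}
 \|X_n(\cdot+bq_i\rho)-X_n\|_2\le K\qquad(0\le b\le a_{i+1}).
\end{equation}

Consider the frequencies $k$ with $1/(2\eta_{i-1})<|k|\le1/(2\eta_i)$. Put $a=a_{i+1}+1\ge2$ and $x=|k|\eta_i$. Then $1/(2a)<x\le1/2$, so $a\sin\pi x\ge\sqrt2$. Therefore
\[ \frac1{a^2}\sum_{0\le b,b'<a}\bigl|e^{2\pi\mathrm ibx}-e^{2\pi\mathrm ib'x}\bigr|^2
 =2-2\Bigl(\frac{\sin\pi ax}{a\sin\pi x}\Bigr)^2\ge1 .\]
By Parseval's identity and (\ref{e:shift}), these frequencies contribute at most $K$ to $\sum_k|\widehat X_n(k)|^2$. There are fewer than $n$ such blocks of frequencies.

For $|k|>1/(2\eta_n)$, the mean of $|e^{2\pi\mathrm ikt}-1|^2$ over $0\le t\le\eta_n$ is at least $1$. Translation by such a $t$ changes $X_n$ by at most $K$. So these frequencies also contribute at most $K$.

The frequencies $0<|k|\le1/(2\eta_{n_0})$ remain. Lemma~\ref{l:dist} with $i=n_0$ gives $\|X_n(\cdot+\rho)-X_n\|_2\le C$. As $\rho$ is irrational, these finitely many frequencies contribute at most $C$.
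\end{proof}

\begin{lem}\label{l:lln}
For almost every $\theta$, we have $X_n(\theta)=\ell_n+o(s_n)$.
\end{lem}
\begin{proof}
Group the indices into blocks $\{n:p^2\le s_n<(p+1)^2\}$. Let $n'$ and $n''$ be the first and last index of a nonempty block. Since $s_{n+2}>s_n+\log2$, we have $n''=O(p^2)$ and $n''-n'=O(p)$. By (\ref{e:meanstep}), $\ell_{n''}-\ell_{n'}=O(p)$.

For $n=n'$ and $n=n''$, Chebyshev's inequality and Lemma~\ref{l:var} show that the set where $|X_n-\ell_n|>p^{7/4}$ has measure $O(p^{-3/2})$. By the Borel--Cantelli lemma, almost every $\theta$ lies in only finitely many of these sets. Both $X_n$ and $\ell_n$ increase with $n$, so $X_n(\theta)-\ell_n=O(p^{7/4})$ throughout the block.
\end{proof}

\subsection{The upper and lower exponents}

It remains to prove Proposition~\ref{p:ae}, for which we must examine the scales between $\eta_n$ and $\eta_{n-1}$. By (\ref{e:tail}), almost every $\theta$ satisfies $\delta_n(\theta)\ge\eta_{n-1}/n^2$ for all large $n$. Fix such a $\theta$ for which Lemma~\ref{l:lln} also holds. Fix a sign, and put
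\[ y(s)=-\log|h(\theta\pm e^{-s})-h(\theta)|,\qquad
 s_n^*=\min\bigl(s_n,\;s_{n-1}+\log(2n^2)\bigr).\]
We claim that
\begin{equation}\label{e:lin}
 y(s)=s+X_{n-1}(\theta)+s_n-2s_{n-1}+O(\log n)\qquad(s_n^*\le s\le s_n).
\end{equation}
For $s=s_n$ this follows from (\ref{e:step}), because $y(s_n)=X_n(\theta)+O(1)$ and $\xi_n(\theta)=O(\log n)$. For $s_n^*\le s<s_n$, the number $t=e^{-s}$ satisfies $\eta_n<t\le\eta_{n-1}/(2n^2)$. Every $\theta'$ within $t$ of $\theta$ then has
\[ \xi_n(\theta')=O(\log n),\qquad X_{n-1}(\theta')=X_{n-1}(\theta)+O(1).\]
The interval between $\theta$ and $\theta\pm t$ contains $\lfloor t/\eta_n\rfloor$ consecutive intervals of length $\eta_n$, and one more suffices to cover it. Applying (\ref{e:step}) to each of them gives (\ref{e:lin}).

Note that $\log n=o(s_{n-1})$. On $[s_{n-1},s_n^*]$ the function $y$ increases, and $s/s_{n-1}\to1$. On $[s_n^*,s_n]$ the ratio $y(s)/s$ is within $o(1)$ of a monotone function, by (\ref{e:lin}). Hence the upper and lower limits of $y(s)/s$ can be computed along the points $s_n$ and $s_n^*$ alone. At these points, Lemma~\ref{l:lln}, (\ref{e:lin}) and the bound $\ell_n\ge s_n-\log2$ give
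\[ \frac{y(s_n)}{s_n}=(1+o(1))\frac{\ell_n}{s_n},\qquad
 \frac{y(s_{n+1}^*)}{s_{n+1}^*}=(1+o(1))\frac{\ell_n+s_{n+1}-s_n}{s_n}.\]
Since $s_{n+1}>s_n$, the first sequence gives the lower limit and the second gives the upper limit. This proves Proposition~\ref{p:ae} and completes the proof of the Main Theorem.\hfill$\Box$

\section{Hausdorff and Packing Dimensions of $\mu$}

Let $HD(\mu)$ and $PD(\mu)$ be the infima of the Hausdorff and packing dimensions of Borel sets of full measure. We use the following standard result \cite[Chapter 10]{Fa}.

\begin{fact}\label{f:dim}
Suppose that the lower and upper limits of $\log\mu([x-r,x+r])/\log r$ as $r\to0^+$ are constant $\mu$-almost everywhere. Then they equal $HD(\mu)$ and $PD(\mu)$ respectively.
\end{fact}

\begin{prop}
$HD(\mu)=\td(\mu)$ and $PD(\mu)=\tg(\mu)$. In particular, both dimensions are less than $1-10^{-30}$.
\end{prop}
\begin{proof}
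The measure of $[x-r,x+r]$ is within a factor $2$ of the larger of the measures of its two halves. So at a typical point $x=h(\theta)$, the lower limit in Fact~\ref{f:dim} is $\td(\mu)$, and the upper limit is at most $\tg(\mu)$.

Let $r_n$ be the smaller of the two numbers $|h(\theta\pm\eta_n)-h(\theta)|$. Then $r_n\asymp L_n(\theta)$, and $[x-r_n,x+r_n]$ has measure between $\eta_n$ and $2\eta_n$. By Lemma~\ref{l:lln}, the upper limit is at least $\limsup s_n/\ell_n=\tg(\mu)$.
\end{proof}

The Main Theorem now has the following consequences.

\begin{coro}
There is a uniform constant $K_1>0$ with the following properties.
\begin{enumerate}
\item For every irrational $\rho$, we have $K_1\le PD(\mu)<1-10^{-30}$.
\item If $\omega=2$, and so for almost every $\rho$, then $K_1\le HD(\mu)<1-10^{-30}$.
\item If $\omega>2$, then $HD(\mu)<PD(\mu)$, so $\mu$ is not exact dimensional.
\item If $(a_1\cdots a_n)^{1/n}\to\infty$, then $HD(\mu)=1/\omega$ and $PD(\mu)=1/2$.
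\end{enumerate}
\end{coro}
\begin{proof}
The first two statements follow from parts 1 and 3 of the Main Theorem, since $\beta\ge\frac12\log2$. The third follows from part 2. In the fourth, $q_n\ge a_1\cdots a_n$ gives $\beta=\infty$.
\end{proof}

For example, $\rho=e-2=[1,2,1,1,4,1,1,6,\dots]$ has $\beta=\infty$ and $\omega=2$. Every map of our class with this rotation number has an exact dimensional invariant measure of dimension $1/2$.

\section{Open Questions}

\begin{itemize}
\item What is the supremum of $PD(\mu)$ over our class? For a given type of singularity, the computations in \cite{HKSY} point to the golden mean as the rotation number with the largest dimension.
\item Our lower bound for $PD(\mu)$ depends on $N$ and $d$. Can it be made absolute?
\item By Proposition~\ref{p:ae}, the two exponents agree exactly when $\omega=2$ and $\ell_n/s_n$ converges. Can this convergence fail for constant type? This is a question of \cite{GS} which we have not settled.
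\item Is there also an absolute gap between $1$ and the exponents at Lebesgue typical points? Lemma~\ref{l:disc} relies on the invariance of $\mu$ and gives no information about them.
\end{itemize}

\end{document}
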